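\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Boussinesq system with variable viscosity]{Global well-posedness for the 2D Boussinesq system with critical dissipation and viscosity of arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Boussinesq system with temperature-dependent viscosity $\mu(\theta)$ and thermal dissipation $\Lambda^\beta$. In the critical case $\beta=1$, Abidi and Zhang proved global well-posedness when $\mu$ is uniformly close to a constant. We remove this assumption. For every smooth positive $\mu$, smooth data of any size generate global smooth solutions for all $\beta\in(\beta_*,2)$, where $\beta_*<1$ depends only on the viscosity contrast. The proof propagates two moduli of continuity, one for the temperature and one for the velocity. At a scale where the second could break, the viscosity is almost constant along trajectories, and a Lagrangian div--curl lemma together with a Liouville theorem rules out the breakthrough. The method also gives global weak solutions with H\"older continuous velocity when the viscosity is transported without diffusion and has jumps of any size.
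\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Boussinesq system in the plane with a viscosity that depends on the temperature:
\begin{equation}\label{eq:B}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda^\beta\theta=0,\\[2pt]
\partial_tu+u\cdot\nabla u-\dv\big(2\mu(\theta)Du\big)+\nabla p=g\,\theta e_2,\qquad \dv u=0,\\[2pt]
(\theta,u)|_{t=0}=(\theta_0,u_0).
\end{cases}
\end{equation}
Here $(x,t)\in\R^2\times\R_+$, $Du=\frac12(\nabla u+\nabla u^T)$ is the strain rate, $\kappa\ge0$ and $g\in\R$ are constants, and
\[
\Lambda^\beta f(x)=c_\beta\,\mathrm{p.v.}\int_{\R^2}\frac{f(x)-f(y)}{|x-y|^{2+\beta}}\dd y,\qquad 0<\beta<2 .
\]
The viscosity law $\mu$ is a smooth positive function on $\R$. The temperature obeys a maximum principle, so the relevant quantities are
\[
\Theta=\|\theta_0\|_{L^\infty},\qquad \mu_-=\min_{[-\Theta,\Theta]}\mu,\qquad \mu_+=\max_{[-\Theta,\Theta]}\mu .
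\]
We call $\mu_+/\mu_-$ the \emph{viscosity contrast}.

For constant viscosity, \eqref{eq:B} is globally well-posed even when $\kappa=0$ \cite{Chae,HouLi}. Work on that case has moved on to weaker viscous terms; see \cite{HKR} and the recent papers \cite{LWXY,SWXY}. Much less is known when $\mu$ varies. With the full thermal diffusion $\beta=2$, Wang and Zhang \cite{WZ} proved global well-posedness for arbitrary contrast, and Sun and Zhang \cite{SZ} treated bounded domains. The order $\beta=2$ is special: it is the only one for which the energy bound on $u$ is strong enough, in terms of scaling, to give a modulus of continuity for $\theta$.

The order $\beta=1$ is \emph{critical}, in the sense that the temperature equation with a bounded drift is invariant under $(x,t)\mapsto(\lambda x,\lambda t)$. Abidi and Zhang \cite{AZ} proved global well-posedness in this case for large data, provided that $\mu$ is sufficiently close to a constant in $L^\infty$. Zhai, Dong and Chen \cite{ZDC} reached some orders $\beta<1$, again for nearly constant viscosity. To our knowledge, the large-data problem for general $\mu$ has been open for every $\beta<2$.

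The same restriction appears in the theory of inhomogeneous incompressible fluids, where the viscosity is transported without diffusion. Lions \cite{Lions} constructed global weak solutions for arbitrary contrast. The regularity results of Desjardins \cite{Des} and their successors \cite{GGJ,LZ,PZ} all need a smallness condition.

Our first result removes the restriction for \eqref{eq:B}.

\begin{theorem}[Global well-posedness]\label{thm:main}
There is $\beta_*\in(\frac12,1)$, depending only on $\mu_+/\mu_-$, with the following property. Let $\kappa>0$, $\beta_*<\beta<2$, and let $\theta_0,u_0\in H^m(\R^2)$ with $\dv u_0=0$, where $m\ge4$ is an integer. Then \eqref{eq:B} has a unique global solution in the class
\[
\theta\in C(\R_+;H^m),\qquad u\in C(\R_+;H^m)\cap L^2_{\loc}(\R_+;H^{m+1}).
\]
In particular, for $1\le\beta<2$ this holds for every smooth positive $\mu$ and data of any size.
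\end{theorem}

Let us explain the obstacle. For large contrast, the Stokes operator with a rough coefficient is invertible in $L^q$ only for $q$ slightly above $2$, as in Meyers' theorem \cite{Mey}. In the plane this gives H\"older continuity for steady problems, and for autonomous problems after a differentiation in time \cite{NS}. It does not suffice for time-dependent coefficients: solutions of linear parabolic systems in the plane can become discontinuous \cite{Moo}. If one differentiates \eqref{eq:B} along the flow, the cubic term $\int p\det\nabla u$ appears, and the Meyers exponent is too small to control it.

Our argument bears some resemblance to an idea of Li, Miao, Tan and Xue \cite{LMTX}, who extended the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV} to a system. In the uni-directional Euler-alignment system, the velocity is dissipated by an operator whose coefficient is the density. They propagate one modulus for the velocity and another for the coefficient, each through its own equation. They give the second a very small amplitude, so that the variation of the coefficient is harmless at the scale where the velocity modulus could break. (For the subsequent supercritical theory of that system, see \cite{TX}.)

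We also use two moduli, for the pair $(u,\theta)$, with an essential difference. At the scales that matter for $u$, the temperature may oscillate in space by an amount of order one, and no \emph{spatial} modulus of the coefficient has small amplitude. What is small is its modulus \emph{in time along trajectories}, since $\partial_t\theta+u\cdot\nabla\theta\in L^2_{t,x}$. At a breakthrough scale for $u$, the viscosity is therefore a rough but frozen function of the Lagrangian label. We show that this property survives weak limits and leads to an autonomous problem, for which a Liouville theorem holds. Unlike in \cite{LMTX}, the required smallness is automatic at the breakthrough scale, so the two moduli can be verified in succession.

The compactness scheme follows the pattern of \cite{AL,Sim}. The passage to the limit combines the div--curl lemma \cite{Mur}, Lipschitz truncation \cite{AF,CDM}, and the estimate of Crippa and De Lellis \cite{CDL} for flows of Sobolev fields.

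The bound for the velocity does not use the smoothing effect of the thermal dissipation. This gives our second result.

\begin{theorem}[H\"older continuity of the velocity]\label{thm:holder}
Let $\kappa\ge0$, $0<\beta<2$ and $0<\gamma<1-\beta_*$. Take data as in Theorem \ref{thm:main}, and let $T^*$ be the maximal existence time of the smooth solution. Then
\[
\sup_{0\le t<\min\{T,T^*\}}\|u(t)\|_{C^\gamma(\R^2)}<\infty\qquad\text{for every }T<\infty .
\]
\end{theorem}

Our last result concerns a rough viscosity that is merely transported. For $g=0$ it applies to the problem of Lions with constant density, for example to two fluids with an arbitrary viscosity jump across an arbitrary interface.

\begin{theorem}[H\"older continuous weak solutions]\label{thm:weak}
Let $\kappa=0$ and $0<\gamma<1-\beta_*$. Let $\theta_0\in L^2\cap L^\infty(\R^2)$, and let $u_0\in H^4(\R^2)$ be divergence free. Then \eqref{eq:B} has a global distributional solution with
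\[
\theta\in L^\infty(\R_+;L^2\cap L^\infty),\qquad u\in L^\infty_{\loc}(\R_+;L^2\cap C^\gamma)\cap L^2_{\loc}(\R_+;H^1).
\]
\end{theorem}

We do not claim that $\beta_*$ is optimal, or that the solutions of Theorem \ref{thm:weak} are unique. Variable density is not treated. The H\"older bounds come from a compactness argument and are not explicit.

Section \ref{sec:prel} contains the local theory, the a priori bounds and some facts about the Stokes operator. In Section \ref{sec:moc} we introduce the two moduli, propagate the one for $\theta$, and describe the breakthrough scenario for $u$. That scenario is excluded in Section \ref{sec:break}. Theorems \ref{thm:main} and \ref{thm:holder} are proved in Section \ref{sec:gwp}, and Theorem \ref{thm:weak} in Section \ref{sec:weak}. The appendix contains the proofs of two lemmas.

\smallskip
\noindent\textbf{Notations.} For $z=(x,t)\in\R^2\times\R$ we set $|z|=\max\{|x|,|t|^{1/2}\}$, $Q_r(z)=\{z':|z'-z|<r\}$ and $Q_r=Q_r(0)$. Matrices carry the Frobenius norm. We write $\delta_hf(x,t)=f(x,t)-f(x,t-h)$, and $A\lesssim B$ stands for $A\le CB$. The Hardy--Littlewood maximal operator in $x$ is denoted by $\cM$. For $f\in C^1$ we use the classical inequality
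\begin{equation}\label{eq:max}
|f(x)-f(y)|\lesssim|x-y|\big(\cM\nabla f(x)+\cM\nabla f(y)\big).
\end{equation}
If $x,y\in B_R$, it remains true with $\nabla f$ replaced by $\one_{B_{3R}}\nabla f$.

\section{Preliminaries}\label{sec:prel}

Put $\nu=\frac12(\mu_++\mu_-)$. Replacing $(\theta,u)(x,t)$ by $(\theta,\nu^{-1}u)(x,t/\nu)$ divides $\mu$ by $\nu$ and otherwise changes only $\kappa$ and $g$. Hence we assume from now on that
\begin{equation}\label{eq:k}
\mu(\theta)=1+a,\qquad |a|\le k:=\frac{\mu_+-\mu_-}{\mu_++\mu_-}<1 .
\end{equation}

\subsection{Local well-posedness}

\begin{theorem}[Local well-posedness]\label{thm:local}
Let $\kappa\ge0$, $0<\beta<2$, and take data as in Theorem \ref{thm:main}. Then \eqref{eq:B} has a unique maximal solution with $\theta,u\in C([0,T^*);H^m)$ and $u\in L^2_{\loc}([0,T^*);H^{m+1})$. If $T^*<\infty$, then
\begin{equation}\label{eq:crit}
\sup_{0\le t<T^*}\|\nabla\theta(t)\|_{L^\infty}=\infty .
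\end{equation}
\end{theorem}

\begin{proof}
Let $Y=\|\theta\|_{H^m}^2+\|u\|_{H^m}^2$. For a multi-index $|\alpha|\le m$, the usual commutator and composition estimates give
\[
\|[\partial^\alpha,u\cdot\nabla]\theta\|_{L^2}+\|[\partial^\alpha,u\cdot\nabla]u\|_{L^2}+\|[\partial^\alpha,\mu(\theta)]Du\|_{L^2}\lesssim\big(\|\nabla u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\big)Y^{1/2}.
\]
Since $2\|Dv\|_{L^2}^2=\|\nabla v\|_{L^2}^2$ for divergence-free $v$, it follows that
\begin{equation}\label{eq:Hm}
Y'+\mu_-\|\nabla u\|_{H^m}^2\lesssim\big(1+\|\nabla u\|_{L^\infty}^2+\|\nabla\theta\|_{L^\infty}^2\big)Y .
\end{equation}
Local existence and uniqueness follow from \eqref{eq:Hm} and an $L^2$ estimate for differences, by the standard energy method \cite[Chapter 3]{MB}. In the construction one may modify $\mu$ outside $[-\Theta,\Theta]$, by the maximum principle. The solution can be continued as long as $Y$ is bounded.

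Suppose that $T^*<\infty$ and that $\nabla\theta$ is bounded on $[0,T^*)$. Test the velocity equation with $-\Delta u$. The pressure and advection terms vanish, and $\dv(2\mu Du)=\mu\Delta u+2Du\,\nabla\mu$. Thus
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla u\|_{L^2}^2+\mu_-\|\Delta u\|_{L^2}^2\lesssim\|\nabla\theta\|_{L^\infty}^2\|\nabla u\|_{L^2}^2+\|\theta\|_{L^2}^2 .
\]
Together with the energy bound \eqref{eq:energy} below, this gives $u\in L^2(0,T^*;H^2)$. By the Brezis--Gallou\"et inequality \cite{BG}, $\|\nabla u\|_{L^\infty}^2\lesssim(1+\|u\|_{H^2}^2)\log(e+Y)$. Then \eqref{eq:Hm} shows that $Y$ is bounded, a contradiction.
\end{proof}

\subsection{A priori bounds}
We have $\|\theta(t)\|_{L^p}\le\|\theta_0\|_{L^p}$ for $p=2,\infty$, and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_{L^2}^2+\mu_-\|\nabla u\|_{L^2}^2\le|g|\,\|\theta_0\|_{L^2}\|u\|_{L^2}.
\]
With Ladyzhenskaya's inequality this yields, for every finite $T\le T^*$,
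\begin{equation}\label{eq:energy}
\sup_{t<T}\|u(t)\|_{L^2}^2+\int_0^T\!\!\int_{\R^2}\big(|\nabla u|^2+|u|^4\big)\dd x\dd t\le C\big(T,\mu_-,g,\|u_0\|_{L^2},\|\theta_0\|_{L^2}\big).
\end{equation}
The next lemma controls the variation of $\theta$ along trajectories. Estimates of this kind are familiar in the subject (compare \cite{AZ}); a proof is in the appendix.

\begin{lemma}\label{lem:theta}
For every finite $T\le T^*$,
\[
\int_0^T\|\partial_t\theta+u\cdot\nabla\theta\|_{L^2}^2\dd t\le\kappa\|\Lambda^{\beta/2}\theta_0\|_{L^2}^2+C\Theta^2\int_0^T\|\nabla u\|_{L^2}^2\dd t .
\]
\end{lemma}

\subsection{The Stokes operator}
Let $\mathbb P$ be the Leray projection. For a symmetric matrix field $F$ on $\R^2\times\R$, define
\[
\cS F(t)=\int_{-\infty}^te^{(t-t')\Delta}\,\mathbb P\dv F(t')\dd t',\qquad \cT F=2D\,\cS F .
\]
These operators are causal: their values for $t<t_0$ depend only on the values of $F$ for $t<t_0$. The operator $\cT$ commutes with translations and parabolic dilations.

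We recall two standard facts \cite{LR}. First, the kernel $O$ of $e^{t\Delta}\mathbb P$ satisfies
\begin{equation}\label{eq:oseen}
|\nabla^j\partial_t^lO(z)|\lesssim|z|^{-2-j-2l},\qquad t>0.
\end{equation}
So the kernels of $\cS$ and $\cT$ are bounded by $C|z|^{-3}$ and $C|z|^{-4}$. Second, by maximal regularity for the heat equation, $\nabla\cS$ and $\cT$ are bounded on $L^p(\R^3)$ for $1<p<\infty$.

Let $N_p$ be the norm of $\cT$ on symmetric matrix fields in $L^p(\R^3)$. In a frame whose first vector is parallel to $\xi$, the symbol of $\cT$ annihilates the diagonal entries of $\widehat F$ and multiplies the off-diagonal ones by $-|\xi|^2/(i\tau+|\xi|^2)$. Hence $N_2\le1$. By the Riesz--Thorin theorem we can fix $q$, depending only on $k$, such that
\begin{equation}\label{eq:q}
2<q<4,\qquad kN_q<1 .
\end{equation}
We define $\beta_*=2/q$. For $k$ small, $q$ may be taken as close to $4$ as we wish.

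We use the Morrey norms
\[
\|F\|_{p,s}=\sup_{z\in\R^3,\ r>0}r^s\Big(\frac1{|Q_r|}\int_{Q_r(z)}|F|^p\Big)^{1/p},\qquad s>0.
\]
If $\|F\|_{2,s}<\infty$, then
\begin{equation}\label{eq:tail}
\int_{|z'-z|>R}|z-z'|^{-4}|F(z')|\dd z'\lesssim R^{-s}\|F\|_{2,s},
\end{equation}
by summing over dyadic annuli. So $\nabla\cS F$ and $\cT F$ are well defined, by splitting $F$ into a near and a far part, and
\begin{equation}\label{eq:morrey}
\|\nabla\cS F\|_{p,s}+\|\cT F\|_{p,s}\lesssim\|F\|_{p,s},\qquad p\in\{2,q\}.
\end{equation}
By \eqref{eq:tail}, both operators are continuous for weak $L^2_{\loc}$ convergence on sets that are bounded in $\|\cdot\|_{2,s}$.

Fix $\chi\in C_c^\infty(Q_2)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_1$, and put
\[
\cC F=\chi\,\cT F-\cT(\chi F).
\]
This commutator gains one parabolic derivative. We postpone the proof of the following lemma to the appendix.

\begin{lemma}\label{lem:comm}
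Let $s>0$.
\begin{enumerate}[(i)]
\item For all $h>0$, $\ \|\cC F\|_{L^2}+\|\cC F\|_{L^q}+h^{-1/2}\|\delta_h\cC F\|_{L^2}\lesssim\|F\|_{2,s}$.
\item If $\|F_n\|_{2,s}\le1$ and $F_n\rightharpoonup0$ in $L^2_{\loc}$, then $\cC F_n\to0$ in $L^2_{\loc}$.
\end{enumerate}
\end{lemma}

It implies a local form of Meyers' estimate.

\begin{lemma}\label{lem:meyers}
Let $F\in L^q_{\loc}$ be symmetric, with $\|F\|_{2,s}<\infty$ and $|F|\le k|\cT F|+|f|$ a.e. Then
\begin{equation}\label{eq:cacc}
(1-kN_p)\|F\|_{L^p(Q_1)}\le\|\cC F\|_{L^p(Q_2)}+\|f\|_{L^p(Q_2)},\qquad p\in\{2,q\},
\end{equation}
and $\|F\|_{q,s}\lesssim\|F\|_{2,s}+\|f\|_{q,s}$.
\end{lemma}

\begin{proof}
On $Q_2$ we have $|\chi F|\le k|\cT(\chi F)|+|\cC F|+|f|$. Taking $L^p(Q_2)$ norms and absorbing the first term gives \eqref{eq:cacc}. The last claim follows from Lemma \ref{lem:comm}(i) by translation and scaling.
\end{proof}

\section{General estimates on the evolution of the moduli of continuity}\label{sec:moc}

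From now on we fix
\begin{equation}\label{eq:gamma}
0<\gamma<1-\frac2q,\qquad s=1-\gamma\in\Big(\frac2q,1\Big).
\end{equation}

\subsection{The moduli of continuity}\label{sub:moc}
For the temperature we use a member of the family employed in \cite{LMTX}. Given $\lambda>0$ and $0<\sigma<\min\{\beta,1\}$, let
\begin{equation}\label{eq:om1}
\omega_1(\xi)=\begin{cases}\xi/\lambda-\frac14(\xi/\lambda)^{1+\sigma},&0<\xi\le\lambda,\\[2pt]
\frac34+\frac12\log(\xi/\lambda),&\xi>\lambda.\end{cases}
\end{equation}
This function is increasing and concave. We say that $\theta$ \emph{obeys} $\omega_1$ if $|\theta(x)-\theta(y)|<\omega_1(|x-y|)$ for all $x\ne y$. In that case $\|\nabla\theta\|_{L^\infty}\le\lambda^{-1}$.

For the velocity we use $\omega_2(\xi)=A\xi^\gamma$. Because of the pressure there is no two-point maximum principle for $u$, so we impose $\omega_2$ in an averaged sense. We do this in a setting that covers all three theorems.

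Let $u\in C([0,T];H^4)$ be a divergence-free solution of
\begin{equation}\label{eq:NS}
\partial_tu+\dv(u\otimes u)-\dv\big(2(1+a)Du\big)+\nabla p=H,\qquad u(0)=u_0,
\end{equation}
where $a\in C^1(\R^2\times[0,T])$ and $|a|\le k$. Let $b\in C([0,T];H^4)$ be a divergence-free field with $\|b\|_{L^\infty}\le\|u\|_{L^\infty}$, both norms being taken over $\R^2\times[0,T]$. We assume that
\begin{gather}
T+\|u_0\|_{H^1\cap W^{1,\infty}}+\sup_{t\le T}\|H(t)\|_{L^2\cap L^\infty}\le K,\label{eq:K}\\
\sup_z\int_{Q_r(z)\cap\{0<t<T\}}\Big(|\nabla u|^2+|u|^4+|\nabla b|^2+|\partial_ta+b\cdot\nabla a|^2\Big)\le\varpi(r)\quad\text{for all }r>0,\label{eq:varpi}
\end{gather}
where $\varpi$ is a bounded function and $\varpi(r)\to0$ as $r\to0$. The last term in \eqref{eq:varpi} is the modulus of the viscosity along trajectories. In this setting, constants depend only on $k,q,\gamma,K$ and $\varpi$.

Define
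\[
F=\one_{(0,T)}(t)\big(2aDu-u\otimes u\big),\qquad u^\flat(t)=e^{t\Delta}u_0+\int_0^te^{(t-t')\Delta}\,\mathbb PH(t')\dd t' .
\]
By \eqref{eq:oseen} and \eqref{eq:K}, $u^\flat$ is bounded in $L^\infty(0,T;H^1\cap W^{1,\infty})$, and it is $C^1$ in $x$. Duhamel's formula gives $u=u^\flat+\cS F$ on $[0,T]$. Therefore
\begin{equation}\label{eq:F}
F=a\,\cT F+f\quad\text{for }0<t<T,\qquad f=\one_{(0,T)}(t)\big(2aDu^\flat-u\otimes u\big).
\end{equation}
The field $F$ is bounded, and $\|F\|_{L^2}\lesssim1$ by \eqref{eq:varpi}. So
\[
M:=\|F\|_{2,s}
\]
is finite. We say that $u$ \emph{obeys $\omega_2$ in the mean} if $M\le A$. Equivalently, the root mean square of $\xi F$ over every cylinder of radius $\xi$ is at most $\omega_2(\xi)$.

\begin{lemma}\label{lem:point}
For $0\le t\le T$ and $x,y\in\R^2$,
\[
|u(x,t)-u(y,t)|\lesssim(1+M)|x-y|^\gamma,\qquad|u(x,t)|\lesssim(1+M)^{\frac1{1+\gamma}} .
\]
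\end{lemma}

\begin{proof}
It suffices to treat $\cS F$. We have $\int_{Q_r(z)}|F|\lesssim Mr^{3+\gamma}$. Let $\xi=|x-y|$, use \eqref{eq:oseen}, and sum over dyadic $r$:
\[
|\cS F(x,t)-\cS F(y,t)|\lesssim\sum_{r\le4\xi}r^{-3}Mr^{3+\gamma}+\xi\sum_{r>\xi}r^{-4}Mr^{3+\gamma}\lesssim M\xi^\gamma .
\]
Similarly, applying the Cauchy--Schwarz inequality outside $Q_r(x,t)$, we get $|\cS F(x,t)|\lesssim Mr^\gamma+r^{-1}\|F\|_{L^2}$. Choose $r=(1+M)^{-1/(1+\gamma)}$.
\end{proof}

\subsection{Evolution of the modulus on $\theta$}
When $\gamma+\beta>1$, a $C^\gamma$ drift is subcritical for $\Lambda^\beta$. The following consequence is known in substance \cite{CW,Sil}. We include a short proof along the lines of \cite{KNV,LMTX}.

\begin{proposition}\label{prop:theta}
Let $\kappa>0$ and $\gamma+\beta>1$. Suppose that the solution of Theorem \ref{thm:local} satisfies $|u(x,t)-u(y,t)|\le A'|x-y|^\gamma$ for all $t<T^*$. Let $\sigma=\frac12\min\{\gamma+\beta-1,1\}$. If $\lambda$ is small enough, then $\theta(t)$ obeys $\omega_1$ for all $t<T^*$.
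\end{proposition}

\begin{proof}
We use the following dissipation bound; see \cite{Kis,KNV} and, for this modulus, \cite[Section 3.2]{LMTX}. Suppose that a bounded $C^2$ function $\theta$ satisfies $|\theta(x')-\theta(y')|\le\omega_1(|x'-y'|)$ for all $x',y'$, and that $\theta(x)-\theta(y)=\omega_1(\xi)$ with $\xi=|x-y|>0$. Then, with $c=c(\beta,\sigma)>0$,
\begin{equation}\label{eq:diss}
\Lambda^\beta\theta(x)-\Lambda^\beta\theta(y)\ge
\begin{cases}c\,\lambda^{-1-\sigma}\xi^{1+\sigma-\beta},&\xi\le\lambda,\\ c\,\omega_1(\xi)\,\xi^{-\beta},&\xi>\lambda.\end{cases}
\end{equation}

Put $\Xi=\lambda e^{4\Theta}$. For $\xi\ge\Xi$ we have $\omega_1(\xi)>2\Theta$. For $\xi\le\Xi$, concavity gives $\omega_1(\xi)\ge\frac34\xi/\Xi$. Hence $\theta_0$ obeys $\omega_1$ if $\lambda$ is small.

If the modulus is lost, there are a first time $t_1$ and points $x\ne y$ with $\theta(x,t_1)-\theta(y,t_1)=\omega_1(\xi)$, where $\xi=|x-y|<\Xi$. This is the breakthrough lemma of \cite{KNV}. The pair cannot collapse, since $\omega_1''(0+)=-\infty$. It cannot escape to infinity, since $\nabla\theta\to0$ as $|x|\to\infty$, locally uniformly in time.

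At such a pair $\partial_t(\theta(x)-\theta(y))\ge0$, while
\[
|u\cdot\nabla\theta(x)-u\cdot\nabla\theta(y)|\le A'\xi^\gamma\,\omega_1'(\xi-).
\]
For $\xi\le\lambda$, \eqref{eq:diss} gives
\[
\partial_t(\theta(x)-\theta(y))\le\lambda^{-1-\sigma}\xi^{1+\sigma-\beta}\big(A'\lambda^\sigma\xi^{\gamma+\beta-1-\sigma}-\kappa c\big)\le\lambda^{-1-\sigma}\xi^{1+\sigma-\beta}\big(A'\lambda^{\gamma+\beta-1}-\kappa c\big).
\]
For $\lambda<\xi<\Xi$, it gives
\[
\partial_t(\theta(x)-\theta(y))\le\xi^{-\beta}\big(\tfrac12A'\,\Xi^{\gamma+\beta-1}-\tfrac34\kappa c\big).
\]
Both right-hand sides are negative for small $\lambda$, a contradiction.
\end{proof}

\subsection{Evolution of the modulus on $u$}
The main estimate of the paper is the following.

\begin{proposition}\label{prop:u}
In the setting \eqref{eq:NS}--\eqref{eq:varpi}, there is $A=A(k,q,\gamma,K,\varpi)$ such that $u$ obeys $\omega_2$ in the mean.
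\end{proposition}

We first show that the remainder $f$ in \eqref{eq:F} is of lower order.

\begin{lemma}\label{lem:f}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\|f\|_{q,s}\le\varepsilon M+C_\varepsilon$.
\end{lemma}

\begin{proof}
The term $\one_{(0,T)}aDu^\flat$ is bounded in $L^q\cap L^\infty$, hence in $\|\cdot\|_{q,s}$ because $0<s<4/q$. Extend $u$ by zero outside $(0,T)$ and write $Q=Q_r(z)$. Since $2-s=1+\gamma$ and $sq<4$, H\"older's inequality and Lemma \ref{lem:point} give
\[
r^{s-\frac4q}\|u\otimes u\|_{L^q(Q)}\lesssim\|u\|_{L^\infty}^{1+\gamma}\|u\|_{L^4(Q)}^s\lesssim\varpi(r)^{s/4}(1+M).
\]
This suffices for $r\le r_\varepsilon$, if $r_\varepsilon$ is small. For $r>r_\varepsilon$ we use
\[
r^{s-\frac4q}\|u\otimes u\|_{L^q(Q)}\le r_\varepsilon^{s-\frac4q}\|u\|_{L^4}^{4/q}\|u\|_{L^\infty}^{2-4/q}\lesssim r_\varepsilon^{s-\frac4q}(1+M)^{2-\frac4q},
\]
and $2-4/q<1$.
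\end{proof}

The next lemma describes what happens if $\omega_2$ breaks for arbitrarily large $A$.

\begin{lemma}[Breakthrough scenario]\label{lem:brk}
If Proposition \ref{prop:u} fails, there are sequences $F_n,f_n$ on $\R^3$ and $a_n,b_n$ on $\{t\le0\}$ with the following properties.
\begin{enumerate}[{\rm(B1)}]
\item $F_n\in L^2\cap L^\infty$ is symmetric and vanishes for $t>0$, and $\cS F_n$ is $C^1$ in $x$ for $t\le0$. Moreover, $\|F_n\|_{2,s}\le1$ and $\|F_n\|_{L^2(Q_1)}\ge c>0$.
\item $F_n=a_n\cT F_n+f_n$ for $t<0$, with $|a_n|\le k$ and $\|f_n\|_{q,s}\to0$.
\item $b_n$ is divergence free and $C^1$ in $x$, and $\|b_n\|_{L^\infty}\to0$. For every $R$, both $\nabla b_n$ and $\partial_ta_n+b_n\cdot\nabla a_n$ tend to zero in $L^2(Q_R\cap\{t<0\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence of solutions, with the same $K$ and $\varpi$, for which $M=M_n\to\infty$. We omit the index $n$ on the unscaled quantities $u,a,b,F,f$. For $t<0$ set $b=0$ and $a(t)=a(0)$. Then \eqref{eq:F} holds for all $t<T_n$.

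Choose a cylinder on which the quantity defining $M_n$ is at least $M_n/2$. Let $x_n$ be its spatial center, let $r_n$ be twice its radius, and let $\tau_n$ be the minimum of $T_n$ and its top time. Then
\begin{equation}\label{eq:Re}
M_nr_n^{1+\gamma}\lesssim\|F\|_{L^2(Q_{r_n}(x_n,\tau_n)\cap\{t<\tau_n\})}\lesssim\varpi(r_n)^{1/2}.
\end{equation}
As $\varpi$ is bounded, $r_n\to0$. Using \eqref{eq:Re} again, we find $M_nr_n^{1+\gamma}\to0$.

Let $Z_n(x,t)=(x_n+r_nx,\tau_n+r_n^2t)$, and define
\[
F_n=\frac{r_n^s}{M_n}\one_{\{t<0\}}F\circ Z_n,\quad f_n=\frac{r_n^s}{M_n}\one_{\{t<0\}}f\circ Z_n,\quad a_n=a\circ Z_n,\quad b_n=r_n\,b\circ Z_n .
\]
Property (B1) follows from the construction. Property (B2) follows from \eqref{eq:F}, causality and Lemma \ref{lem:f}. By Lemma \ref{lem:point},
\[
\|b_n\|_{L^\infty}\lesssim\big(M_nr_n^{1+\gamma}\big)^{\frac1{1+\gamma}}\to0 .
\]
Finally, the $L^2$ norms in (B3) are invariant under the scaling, so they are at most $\varpi(Rr_n)^{1/2}$.
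\end{proof}

\section{Exclusion of the breakthrough scenario}\label{sec:break}

Consider sequences as in Lemma \ref{lem:brk}, and set
\[
w_n=\cS F_n,\qquad V_n=\nabla w_n,\qquad G_n=\cT F_n=V_n+V_n^T .
\]
By Lemma \ref{lem:meyers} and \eqref{eq:morrey}, the sequences $F_n$, $V_n$ and $G_n$ are bounded in $\|\cdot\|_{q,s}$. After passing to a subsequence, they converge weakly in $L^q_{\loc}$ to limits $F$, $V$ and $G=\cT F$. The field $F$ is symmetric, vanishes for $t>0$, and satisfies $\|F\|_{q,s}<\infty$. Moreover,
\begin{equation}\label{eq:nontriv}
F\not\equiv0 .
\end{equation}
Indeed, if $F=0$, then \eqref{eq:cacc} with $p=2$ and Lemma \ref{lem:comm}(ii) give $\|F_n\|_{L^2(Q_1)}\to0$, contrary to (B1).

We shall contradict \eqref{eq:nontriv}. The coefficients $a_n$ have no compactness in space, and their microstructure is moved by the flow. We therefore average along trajectories.

\subsection{A Lagrangian div--curl lemma}
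Fix $\tau>0$ and $\eta\in C_c^\infty(-\tau,0)$. For $-\tau\le t\le0$, let $X_t=X_t^n$ be the flow of $b_n$ with $X_0=\mathrm{id}$. It preserves Lebesgue measure, and $X_t\to\mathrm{id}$ uniformly by (B3). For a sequence of fields $U_n$ and a field $U$, write
\[
\overline U_n(x)=\int\eta(t)\,U_n(X_t(x),t)\dd t,\qquad U^\eta(x)=\int\eta(t)\,U(x,t)\dd t .
\]
If $U_n$ is bounded in $L^p_{\loc}$, then so is $\overline U_n$. If $U_n\rightharpoonup U$ in $L^2_{\loc}$, then $\overline U_n\rightharpoonup U^\eta$ in $L^2_{\loc}$. To see this, change variables and note that $\varphi\circ X_t^{-1}\to\varphi$ uniformly for every $\varphi\in C_c^\infty$.

\begin{lemma}\label{lem:divcurl}
For every $\varphi\in C_c^\infty(\R^2)$,
\[
\int\varphi\,(\overline F_n+\overline G_n):\overline G_n\dd x\longrightarrow\int\varphi\,(F^\eta+G^\eta):G^\eta\dd x .
\]
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the claim holds. Choose $R\ge1+\sqrt\tau$ with $\operatorname{supp}\varphi\subset B_R$, and put $B=B_{4R}$. We take $n$ so large that $|X_t(x)-x|\le1$. In this proof, $\cM$ is applied to functions restricted to $B_{15R}$, and constants may depend on $R$, $\eta$ and $\varphi$.

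\smallskip\noindent\emph{Step 1: the equation.} We have
\begin{equation}\label{eq:w}
\partial_tw_n=\dv\Sigma_n,\qquad\Sigma_n=F_n+G_n-p_nI,\qquad p_n=\Delta^{-1}\dv\dv F_n,
\end{equation}
and we may add any function of time to $p_n$. The contribution of $\one_{B_{30R}}F_n$ to $p_n$ is bounded in $L^2(\R^2\times(-\tau,0))$. From the remaining contribution we subtract its value at $x=0$. What is left is bounded on $B_{15R}$ by $C\sum_r r^{-2}\|F_n(t)\|_{L^2(B_{2r})}$, where $r\ge R$ is dyadic. The $L^2(-\tau,0)$ norm of this sum is at most $C\sum_r r^{-s}$.

Thus $\Sigma_n$ is bounded in $L^2(B_{15R}\times(-\tau,0))$, and we may assume that it converges weakly there to $\Sigma=F+G-pI$. By \eqref{eq:w}, a smooth spatial average of $w_n$ has a time derivative that is bounded in $L^2(-\tau,0)$. By Poincar\'e's inequality, there are constant vectors $c_n$ such that $w_n-c_n$ is bounded in $L^2(B\times(-\tau,0))$.

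Since $V_n$ is trace free, $2\,\overline\Sigma_n:\overline V_n=(\overline F_n+\overline G_n):\overline G_n$, and likewise for the limits. So we must prove that
\begin{equation}\label{eq:goal}
\int\varphi\,\overline\Sigma_n:\overline V_n\dd x\longrightarrow\int\varphi\,\Sigma^\eta:V^\eta\dd x .
\end{equation}

\smallskip\noindent\emph{Step 2: good trajectories.} Following \cite{CDL}, let
\[
m_n(x)=\int_{-\tau}^0\cM\nabla b_n(X_t(x),t)\dd t .
\]
By (B3) and the maximal theorem, $m_n\to0$ in $L^2(B)$. Choose $\varepsilon_n\to0$ such that the set $E_n=\{x\in B:m_n(x)\le\varepsilon_n\}$ satisfies $|B\setminus E_n|\to0$. By \eqref{eq:max},
\[
\Big|\frac{\mathrm d}{\mathrm dt}\log|X_t(x)-X_t(y)|\Big|\lesssim\cM\nabla b_n(X_t(x),t)+\cM\nabla b_n(X_t(y),t).
\]
Also $|\nabla b_n|\le\cM\nabla b_n$ in $B_{15R}$. Hence, for large $n$, all $x,y\in E_n$ and all $t\in[-\tau,0]$,
\begin{equation}\label{eq:bilip}
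\tfrac12|x-y|\le|X_t(x)-X_t(y)|\le2|x-y|,\qquad|\nabla X_t(x)-I|\lesssim\varepsilon_n .
\end{equation}

\smallskip\noindent\emph{Step 3: the divergence of $\overline\Sigma_n$.} Let $\zeta_n$ be vector fields supported in $B_R$, with a common Lipschitz constant $L'$, that tend to zero uniformly. We claim that
\begin{equation}\label{eq:div}
\int\overline\Sigma_n:\nabla\zeta_n\dd x\to0 .
\end{equation}
Define $\widetilde\zeta_n(y,t)$ componentwise as the truncation of
\[
\inf_{x\in E_n}\big\{\zeta_n(x)+2L'|y-X_t(x)|\big\}
\]
to the interval $[-\|\zeta_n\|_{L^\infty},\|\zeta_n\|_{L^\infty}]$. By \eqref{eq:bilip}, $\widetilde\zeta_n(X_t(x),t)=\zeta_n(x)$ for $x\in E_n$. Furthermore,
\[
\|\widetilde\zeta_n\|_{L^\infty}\to0,\qquad|\nabla\widetilde\zeta_n|\lesssim L',\qquad|\partial_t\widetilde\zeta_n|\lesssim L'\|b_n\|_{L^\infty}\to0 .
\]
Take $\psi\in C_c^\infty(B_{3R})$ with $\psi=1$ on $B_{2R}$, and test \eqref{eq:w} with $\eta\psi\widetilde\zeta_n$. This gives
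\[
\iint\eta\,\psi\,\Sigma_n:\nabla\widetilde\zeta_n=\iint\psi\,(w_n-c_n)\cdot\partial_t(\eta\widetilde\zeta_n)-\iint\eta\,\Sigma_n:(\widetilde\zeta_n\otimes\nabla\psi)\longrightarrow0 .
\]
On the left, substitute $y=X_t(x)$ with $x\in B$. The part with $x\notin E_n$ is $O(|B\setminus E_n|^{1/2})$. For each $t$, the Lipschitz functions $\widetilde\zeta_n(X_t(\cdot),t)$ and $\zeta_n$ agree on $E_n$, so their gradients agree a.e.\ there. By \eqref{eq:bilip},
\[
\nabla\widetilde\zeta_n(X_t(x),t)=\nabla\zeta_n(x)+O(\varepsilon_n)\quad\text{for a.e. }x\in E_n.
\]
Since $\psi\circ X_t=1$ on $B_R$, the left side equals $\int\overline\Sigma_n:\nabla\zeta_n+o(1)$. This proves \eqref{eq:div}.

\smallskip\noindent\emph{Step 4: $\overline V_n$ is almost a gradient.} The functions
\[
\ell_n(x)=\int|\eta(t)|\,\cM V_n(X_t(x),t)\dd t
\]
are bounded in $L^q(B)$. For $L\ge1$ put $E_{n,L}=\{x\in E_n:\ell_n(x)\le L\}$. Then $|B\setminus E_{n,L}|\le CL^{-q}+o(1)$.

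By \eqref{eq:max} and \eqref{eq:bilip}, the $C^1$ field $\overline w_n$ is $CL$-Lipschitz on $E_{n,L}$. Let $W_n$ be a $CL$-Lipschitz extension of its restriction to that set. Almost everywhere on $E_{n,L}$,
\[
\nabla W_n=\nabla\overline w_n=\int\eta(t)\,V_n(X_t,t)\,\nabla X_t\dd t=\overline V_n+O(L\varepsilon_n).
\]
On the complement we use $|\nabla W_n|\le CL$ and the $L^q$ bound for $\overline V_n$. Altogether,
\begin{equation}\label{eq:curl}
\|\nabla W_n-\overline V_n\|_{L^2(B)}\le CL^{1-q/2}+o(1),
\end{equation}
with $C$ independent of $L$.

\smallskip\noindent\emph{Step 5: conclusion.} Fix $L$. After subtracting constants and passing to a subsequence, $W_n\to W$ uniformly on $B$, and $\nabla W_n\rightharpoonup\nabla W$. By \eqref{eq:curl}, $\|\nabla W-V^\eta\|_{L^2(B)}\le CL^{1-q/2}$. Applying \eqref{eq:div} to $\zeta_n=\varphi(W_n-W)$, we get
\[
\int\varphi\,\overline\Sigma_n:\nabla W_n\dd x\longrightarrow\int\varphi\,\Sigma^\eta:\nabla W\dd x .
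\]
Therefore every limit point of the left side of \eqref{eq:goal} lies within $CL^{1-q/2}$ of the right side. Since $q>2$, letting $L\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\subsection{The limiting constitutive relation}
We now use the smallness of the modulus of $a_n$ along trajectories.

\begin{lemma}\label{lem:frozen}
For all real numbers $\alpha_1,\dots,\alpha_N$ and all $h_1,\dots,h_N\ge0$,
\begin{equation}\label{eq:frozen}
\Big|\sum_j\alpha_jF(x,t-h_j)\Big|\le k\,\Big|\sum_j\alpha_j\,\cT F(x,t-h_j)\Big|\qquad\text{for a.e. }(x,t)\text{ with }t<0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta$ as above, and let
\[
d_n(x)=\sup_{-\tau\le t\le0}|a_n(X_t(x),t)-a_n(x,0)|\le\int_{-\tau}^0|\partial_ta_n+b_n\cdot\nabla a_n|(X_t(x),t)\dd t .
\]
By (B3), $d_n\to0$ in $L^2_{\loc}$. Since $d_n\le2$, the convergence holds in $L^p_{\loc}$ for all $p<\infty$. By (B2), the $L^q_{\loc}$ bound for $G_n$ and H\"older's inequality,
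\[
\overline F_n-a_n(\cdot,0)\,\overline G_n\to0\quad\text{in }L^2_{\loc}.
\]
So $\limsup\int\varphi\,(|\overline F_n|^2-k^2|\overline G_n|^2)\le0$ for every $0\le\varphi\in C_c^\infty$. Now write
\[
|\overline F_n|^2-k^2|\overline G_n|^2=|\overline F_n+\overline G_n|^2+(1-k^2)|\overline G_n|^2-2(\overline F_n+\overline G_n):\overline G_n .
\]
The first two terms on the right are convex, hence weakly lower semicontinuous. The last one converges by Lemma \ref{lem:divcurl}. We conclude that
\[
|F^\eta|\le k|G^\eta|\quad\text{a.e., for every }\eta\in C_c^\infty(-\infty,0).
\]
For $t<0$, apply this with $\eta(t')=\sum_j\alpha_j\varrho_\varepsilon(t-h_j-t')$, where $\varrho_\varepsilon$ is a mollifier supported in $(0,\varepsilon)$. Letting $\varepsilon\to0$ gives \eqref{eq:frozen}.
\end{proof}

\subsection{A Liouville theorem}
Relation \eqref{eq:frozen} is stable under differences in time. This is the feature of autonomous problems that we need.

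\begin{lemma}\label{lem:liou}
Let $F$ be symmetric and vanish for $t>0$. Suppose that $F$ satisfies \eqref{eq:frozen} for all choices of $\alpha_j,h_j$, and that $\|F\|_{q,s}<\infty$ with $s>2/q$. Then $F=0$.
\end{lemma}

\begin{proof}
For $h>0$ let $F^h=\one_{\{t<0\}}\delta_hF$. By causality, $\cT F^h=\delta_h\cT F$ for $t<0$, so $F^h$ again satisfies \eqref{eq:frozen}. We claim that, for any $s'>0$ and any symmetric $F$ that vanishes for $t>0$ and satisfies \eqref{eq:frozen},
\begin{equation}\label{eq:gain}
\|F^h\|_{2,s'+1}\lesssim h^{1/2}\|F\|_{2,s'} .
\end{equation}
Translate and rescale, so that the hyperplane $\{t=0\}$ becomes some $\{t=t_0\}$. It then suffices to show that $\|F^h\|_{L^2(Q_1)}\lesssim h^{1/2}\|F\|_{2,s'}$ for all $h>0$. This is trivial for $h\ge1$.

Let $h<1$ and $G=\cT F$. Applying $\delta_h$ to the identity $\chi G=\cT(\chi F)+\cC F$, we obtain
\[
\chi\,\delta_hG=\cT(\chi\,\delta_hF)+\cT\big((\delta_h\chi)F(\cdot,\cdot-h)\big)-(\delta_h\chi)\,G(\cdot,\cdot-h)+\delta_h\cC F .
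\]
For $t<t_0$ we have $\cT(\chi\,\delta_hF)=\cT(\chi F^h)$ and $|F^h|\le k|\delta_hG|$. Using $N_2\le1$, \eqref{eq:morrey} and Lemma \ref{lem:comm}(i), we find
\[
\|\chi F^h\|_{L^2}\le k\|\chi F^h\|_{L^2}+C(h+h^{1/2})\|F\|_{2,s'} .
\]
Since $k<1$, this proves \eqref{eq:gain}.

Two applications of \eqref{eq:gain} give $\|(F^h)^h\|_{2,s+2}<\infty$. Hence $\|(F^h)^h\|_{L^2(Q_r)}\lesssim r^{-s}\to0$ as $r\to\infty$. So $\delta_h\delta_hF=0$ for $t<0$ and all $h>0$, which means that $F=F_0(x)+tF_1(x)$ for $t<0$. For fixed $R$ and $r\ge R$, the equivalence of norms on affine functions of $t$ gives
\[
\|F_0\|_{L^q(B_R)}+r^2\|F_1\|_{L^q(B_R)}\lesssim r^{-2/q}\|F\|_{L^q(Q_r)}\lesssim r^{\frac2q-s}\|F\|_{q,s}.
\]
The right side tends to zero as $r\to\infty$. Thus $F=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:u}]
If the proposition fails, the limit $F$ constructed above satisfies \eqref{eq:frozen}, by Lemma \ref{lem:frozen}. By \eqref{eq:gamma} and Lemma \ref{lem:liou}, $F=0$. This contradicts \eqref{eq:nontriv}.
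\end{proof}

\section{The diffusive regime: global well-posedness}\label{sec:gwp}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Let $T_1=\min\{T,T^*\}$. On each interval $[0,T']$ with $T'<T_1$, the velocity solves \eqref{eq:NS} with $a=\mu(\theta)-1$ and $H=g\theta e_2$. We take $b=u$. Condition \eqref{eq:K} holds with $K$ independent of $T'$. By \eqref{eq:energy} and Lemma \ref{lem:theta}, the function
\[
|\nabla u|^2+|u|^4+|\mu'(\theta)|^2\,|\partial_t\theta+u\cdot\nabla\theta|^2
\]
is integrable over $\R^2\times(0,T_1)$. By absolute continuity of the integral, \eqref{eq:varpi} holds with $\varpi$ independent of $T'$. Proposition \ref{prop:u} and Lemma \ref{lem:point} now bound $\|u(t)\|_{C^\gamma}$ uniformly for $t<T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\beta>\beta_*=2/q$, we can choose $\gamma>0$ with $1-\beta<\gamma<1-2/q$. Suppose that $T^*<\infty$. By Theorem \ref{thm:holder}, $u$ is bounded in $C^\gamma$ on $[0,T^*)$. By Proposition \ref{prop:theta}, $\theta$ obeys $\omega_1$ on $[0,T^*)$ for some $\lambda>0$. Hence $\|\nabla\theta(t)\|_{L^\infty}\le\lambda^{-1}$ for all $t<T^*$, which contradicts \eqref{eq:crit}.
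\end{proof}

\section{The non-diffusive regime: H\"older continuous weak solutions}\label{sec:weak}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $J_\varepsilon$ be convolution in $x$ with a standard nonnegative mollifier. Consider \eqref{eq:B} with $\kappa=0$, with initial temperature $J_\varepsilon\theta_0$, and with the drift in the temperature equation replaced by $b=J_\varepsilon u$. Theorem \ref{thm:local} and \eqref{eq:energy} hold for this system, with the same proofs. Since $\|\nabla b\|_{L^\infty}\le C_\varepsilon\|u\|_{L^2}$, the gradient of $\theta$ is bounded on bounded time intervals, and the solution is global.

Fix $T<\infty$. We are in the setting of Section \ref{sub:moc}, with $\partial_ta+b\cdot\nabla a=0$ and with $K$ independent of $\varepsilon$. It remains to find a function $\varpi$ that is independent of $\varepsilon$.

Let $\Omega_t=\R^2\times(0,t)$, $\mathcal N(t)=\|F\|_{L^q(\Omega_t)}$ and $\frac1{q^*}=\frac1q-\frac14$. By \eqref{eq:F}, \eqref{eq:q} and causality,
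\[
\mathcal N(t)\lesssim1+\|u\otimes u\|_{L^q(\Omega_t)} .
\]
The kernel of $\cS$ is bounded by $C|z|^{-3}$, so the parabolic Hardy--Littlewood--Sobolev inequality gives $\|u\|_{L^{q^*}(\Omega_t)}\lesssim1+\mathcal N(t)$.

Given $\epsilon_0>0$, divide $(0,T)$ by points $0=t_0<t_1<\dots<t_J=T$ so that the $L^4$ norm of $u$ over each slab is at most $\epsilon_0$. By \eqref{eq:energy}, $J$ can be bounded independently of $\varepsilon$. H\"older's inequality on each slab yields
\[
\mathcal N(t_j)\le C+C\epsilon_0\sum_{i=1}^j\big(1+\mathcal N(t_i)\big).
\]
Choose $\epsilon_0$ with $C\epsilon_0\le\frac12$. Induction on $j$ bounds $\mathcal N(T)$ independently of $\varepsilon$.

Thus $\nabla u$ and $\nabla b$ are bounded in $L^q(\Omega_T)$, and $u$ is bounded in $L^{q^*}(\Omega_T)$, where $q>2$ and $q^*>4$. Together with \eqref{eq:energy}, this gives \eqref{eq:varpi} with $\varpi(r)=C\min\{r,1\}^c$ for some $c>0$. By Proposition \ref{prop:u} and Lemma \ref{lem:point}, the approximate velocities $u^\varepsilon$ are bounded in $L^\infty(0,T;C^\gamma)$.

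The passage to the limit is the usual one \cite[Chapter 2]{Lions}. By \eqref{eq:energy}, $\partial_tu^\varepsilon$ is bounded in $L^2(0,T;H^{-1})$. So along a subsequence, and for every $T$, we have $u^\varepsilon\to u$ and $J_\varepsilon u^\varepsilon\to u$ in $L^2_{\loc}$, and $\nabla u^\varepsilon\rightharpoonup\nabla u$ in $L^2(\Omega_T)$. The DiPerna--Lions stability theorem for transport by divergence-free Sobolev fields \cite{DL} gives $\theta^\varepsilon\to\theta$ in $L^2_{\loc}$. Hence $\mu(\theta^\varepsilon)Du^\varepsilon\rightharpoonup\mu(\theta)Du$, and $(\theta,u)$ is a solution with the stated bounds.
\end{proof}

\section{Appendix: proof of Lemmas \ref{lem:theta} and \ref{lem:comm}}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
There is nothing to prove if $\kappa=0$. For $\kappa>0$, test the temperature equation with $\Lambda^\beta\theta$:
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\Lambda^{\beta/2}\theta\|_{L^2}^2+\kappa\|\Lambda^\beta\theta\|_{L^2}^2=-\int(u\cdot\nabla\theta)\,\Lambda^\beta\theta\dd x=:\mathcal I .
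\]
Symmetrize in $(x,y)$ and integrate by parts, using $\dv u=0$. This gives
\[
\mathcal I=\frac{c_\beta}4\iint|\theta(x)-\theta(y)|^2\,\big(u(x)-u(y)\big)\cdot\nabla_x|x-y|^{-2-\beta}\dd x\dd y .
\]
By \eqref{eq:max}, $|\mathcal I|\lesssim\int(\cM\nabla u)\,\Gamma\dd x$, where
\[
\Gamma(x)=c_\beta\int\frac{|\theta(x)-\theta(y)|^2}{|x-y|^{2+\beta}}\dd y=2\theta\Lambda^\beta\theta-\Lambda^\beta(\theta^2).
\]
The fractional Leibniz rule \cite{GO} gives $\|\Lambda^\beta(\theta^2)\|_{L^2}\lesssim\|\theta\|_{L^\infty}\|\Lambda^\beta\theta\|_{L^2}$. Therefore
\[
|\mathcal I|\lesssim\Theta\,\|\nabla u\|_{L^2}\|\Lambda^\beta\theta\|_{L^2}.
\]
Apply Young's inequality, integrate in time, and use $\partial_t\theta+u\cdot\nabla\theta=-\kappa\Lambda^\beta\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
For a frequency $\zeta=(\xi,\tau)$ put $|\zeta|=|\xi|+|\tau|^{1/2}$. Let $\cH$ be the space with norm $\|f\|_{\cH}=\|(1+|\zeta|)\widehat f\|_{L^2}$. We show that
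\begin{equation}\label{eq:H}
\|\cC F\|_{\cH}\lesssim\|F\|_{2,s}.
\end{equation}
Write $F=F_1+F_2$ with $F_1=\one_{Q_4}F$. Then $\cC F=[\chi,\cT]F_1+\chi\,\cT F_2$.

The symbol of $\cT$ is $m(\zeta)=P(\xi)/(i\tau+|\xi|^2)$, where $P$ is homogeneous of degree two and smooth away from the origin. So $m$ is bounded, invariant under parabolic dilations, and locally Lipschitz on $\{\zeta\ne0\}$. It follows that $|m(\zeta)-m(\zeta')|\lesssim\min\{1,|\zeta-\zeta'|/|\zeta|\}$, and hence
\[
(1+|\zeta|)\,\big|\widehat{[\chi,\cT]F_1}(\zeta)\big|\lesssim\int(1+|\zeta-\zeta'|)\,|\widehat\chi(\zeta-\zeta')|\,|\widehat{F_1}(\zeta')|\dd\zeta' .
\]
By Young's inequality, $\|[\chi,\cT]F_1\|_{\cH}\lesssim\|F_1\|_{L^2}\lesssim\|F\|_{2,s}$.

Let $\mathcal K$ be the kernel of $\cT$. On $Q_2$,
\[
\cT F_2(x,t)=\int_{-\infty}^t\int\mathcal K(x-y,t-t')F_2(y,t')\dd y\dd t' .
\]
By \eqref{eq:oseen} and \eqref{eq:tail}, $\cT F_2$ and $\nabla\cT F_2$ are bounded on $Q_2$ by $C\|F\|_{2,s}$. The same holds for $\partial_t\cT F_2$, apart from the boundary term $\int\mathcal K(x-y,0+)F_2(y,t)\dd y$. For $|t|<4$, the function $F_2(\cdot,t)$ vanishes on $B_4$. So the boundary term is at most $C\sum_r r^{-3}\|F(t)\|_{L^2(B_{2r})}$, where $r\ge4$ is dyadic. Its norm in $L^2(-4,4)$ is at most $C\sum_r r^{-1-s}\|F\|_{2,s}$. Thus $\chi\,\cT F_2$ is bounded in $H^1(\R^3)\subset\cH$, and \eqref{eq:H} follows.

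By Plancherel's theorem, $\|\delta_hf\|_{L^2}\lesssim h^{1/2}\|f\|_{\cH}$. Since $q<4$, the function $(1+|\zeta|)^{-1}$ belongs to $L^{2q/(q-2)}(\R^3)$. The H\"older and Hausdorff--Young inequalities then give $\cH\subset L^q$. This proves (i).

Under the assumptions of (ii), $\cC F_n$ is bounded in $\cH$ and tends to zero weakly in $L^2_{\loc}$. The embedding $\cH\subset L^2_{\loc}$ is compact, so the convergence is strong.
\end{proof}

\end{document}
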